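\documentclass[nofootinbib,aps,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,cancel,hyperref}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\MeV}{{\rm MeV}}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\eV}{{\rm eV}}
\newcommand{\keV}{{\rm keV}}

\begin{document}
\title{\LARGE A Sum Rule for the Majoron: From Relic Density to X-Ray Line and LHC Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The X-ray line of Majoron dark matter and its thermal abundance are usually computed separately, one model at a time. We show that both are controlled by the cross section for absorbing a Majoron on a Higgs boson or a lepton. A null-plane sum rule, combined with the quantization of lepton number, bounds the electron coupling $g_{Jee}=c\,m_e/f$ by an integral of this cross section. At leading order, this gives an optimal lower bound on the freeze-in abundance which is linear in $c$. It holds in renormalizable, anomaly-free Majoron models whose heavy states, of mass $M$ or above, were once thermal. The line rate then obeys $\Gamma_{\gamma\gamma}\lesssim10^{-26}\,{\rm s}^{-1}\,|c|\,(m_J/30~\keV)^6(\TeV/M)$. The neutrinophilic ``122'' model saturates the sum rule. If its Majoron dark matter comes from freeze-in, the product $\Gamma_{\gamma\gamma}\Gamma_{\nu\nu}$ depends only on particle masses. The line then has a floor, and $m_J$ lies between about $15$ and $130~\keV$ for a $1~\TeV$ doublet. Dark matter and the same sign tri-lepton signature can share one parameter space, in which collider observables fix the line rate. For the type-II Majoron, the sum rule gives a one-loop coupling that exceeds the tree-level one for triplets above $1.8~\TeV$.
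\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When Majorana neutrino masses come from the spontaneous breaking of a global lepton number, the spectrum contains a Nambu-Goldstone boson, the Majoron $J$ \cite{CMP}. A small explicit breaking gives it a mass and makes it a candidate for dark matter (DM) \cite{BV}. It decays mainly into neutrinos. Its visible signal is the line from $J\to\gamma\gamma$, which is generated by the electron loop if there is no electromagnetic anomaly \cite{Bazzocchi,NTY,HP}.

Wang and Han \cite{WH} placed the Majoron in the neutrinophilic two-Higgs-doublet model \cite{Ma}, and called the result the 122 model. They studied two separate regimes. With lepton number broken near the TeV scale, the new doublet gives the same sign tri-lepton signature $3\ell^\pm4j+\cancel{E}_T$, later simulated in Ref.~\cite{Guo}. With lepton number broken above $10^4~\TeV$, the Majoron is DM, and its couplings were fitted to the $3.5~\keV$ and $511~\keV$ lines. In the second regime the doublet was taken to be out of reach of LHC, and the relic density was a free parameter. The $3.5~\keV$ line has not been confirmed by later searches \cite{Dessert,XRISM}.

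Production by freeze-in \cite{Hall} has been studied for the type-I Majoron \cite{FHM,Akita} and for the type-II Majoron \cite{Biggio}. The latter work assumed that the electroweak transition occurs above the triplet mass. Closest to our 122 analysis, Sakurai and Takahashi \cite{ST} computed axion freeze-in from heavy doublet decays, with the same scalar potential, and derived X-ray constraints. The coupling to electrons has been obtained from separate diagrammatic calculations \cite{Pilaftsis,GH,HP,HV}. Model-independent abundances have been derived from the effective couplings \cite{Langhoff}. They are quadratic in those couplings and do not include the heavy states.

In this paper, we relate the coupling and the abundance without choosing a model. The tool is the null-plane form \cite{Weinberg,LF} of the Adler-Weisberger sum rule \cite{AW}. A $U(1)$ has no nontrivial commutator to saturate, so we use the variance of the charge instead. The induced coupling is the mean of an integer-valued charge, and the absorption cross section measures its variance. A small mean requires a variance at least as large, and therefore a minimum rate of thermal production. This gives a ceiling on the X-ray line for a whole class of models. In the 122 model the relation is an equality, which gives a floor as well and joins the two regimes of Ref.~\cite{WH}.

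Sec.~\ref{model} defines the models, derives the sum rule and tests it on three seesaws. Sec.~\ref{constraint} contains the bound on the relic density and the other constraints. The X-ray line and the LHC signatures are discussed in Sec.~\ref{pheno}, and we conclude in Sec.~\ref{ccl}. Thermal corrections are estimated in the Appendix.

\section{The Majoron Models}\label{model}

\subsection{The Models}\label{class}

We consider weakly coupled renormalizable theories with a global $U(1)$ that is broken by a heavy gauge singlet $\sigma$. Since $\sigma$ can only multiply operators $O_a$ of dimension three or less, the Lagrangian below the radial mode is
\begin{equation}\label{Lgen}
\mathcal{L}=\mathcal{L}_0+\frac{f^2}{2}(\partial\theta)^2-\sum_a\left(\mu_a e^{in_a\theta}O_a+\hc\right),\qquad \theta=\frac{J}{f},
\end{equation}
plus a small mass term for $J$. Here $\mathcal{L}_0$ conserves the charge $Q$, which we normalize so that the $n_a$ are coprime integers. We make three assumptions.
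\begin{itemize}
\item[(i)] On standard model (SM) fields, $Q$ is proportional to lepton number. It has no electromagnetic anomaly.
\item[(ii)] The new particles other than $J$ have masses of at least $M\gg v=246~\GeV$. Terms suppressed by $v^2/M^2$ are dropped.
\item[(iii)] The Majoron couplings to the Higgs doublet and charged leptons are small and arise at tree level or at one loop. We work to leading order in them.
\end{itemize}

Our main example is the 122 model \cite{WH}. It adds to the SM a doublet $\Phi_\nu$, the singlet $\sigma$ and fermions $N_{Ri}$, with lepton numbers $-1$, $1/2$ and $0$. The interactions are
\begin{align}
-\mathcal{L}_N&=y\overline{L}\widetilde{\Phi}_\nu N_R+\tfrac12\overline{N_R^c}\,m_NN_R+\hc,\\
V&=V_0(\Phi,\Phi_\nu)+V_\sigma(|\sigma|)+\left(\beta_2|\Phi|^2+\beta_3|\Phi_\nu|^2\right)|\sigma|^2-k\left(\Phi^\dag\Phi_\nu\sigma^2+\hc\right),
\end{align}
where $V_0$ is the $U(1)$ symmetric two-doublet potential. Setting $\sigma=v_1e^{i\theta/2}/\sqrt2$ gives $f=v_1/2$ and one term of the form in Eq.~\eqref{Lgen},
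\begin{equation}\label{soft}
V\supset-\mu^2e^{i\theta}\Phi^\dag\Phi_\nu+\hc,\qquad \mu^2=\frac{kv_1^2}{2}.
\end{equation}
In this model $M$ denotes the common mass of the scalars $H^\pm,H,A$ in $\Phi_\nu$. The small vacuum expectation value $\langle\Phi_\nu^0\rangle=v_3/\sqrt2$ and the neutrino masses are
\begin{equation}
\epsilon\equiv\frac{v_3}{v}=\frac{\mu^2}{M^2},\qquad m_\nu=-\frac{v_3^2}{2}\,y\,m_N^{-1}y^T .
\end{equation}

\subsection{Majoron Couplings}

Let $j^\mu$ be the current of $Q$ in the theory with $\theta=0$. The Majoron couples linearly to $\partial_\mu j^\mu/f$, or equivalently $\partial_\mu\theta$ couples to $j^\mu$. We match to the SM in the electroweak symmetric phase. For a light particle $X$ whose field has charge $q_X$, define $\delta_X$ by
\begin{equation}\label{delta}
\langle X(p)|j^\mu(0)|X(p)\rangle=2p^\mu\,(q_X+\delta_X).
\end{equation}
Then $\partial_\mu\theta$ couples to the number current of $X$ with strength $q_X+\delta_X$. By assumption (i), the SM Yukawa couplings conserve the $q_X$ and carry no other $\theta$ dependence. Removing the derivative couplings by phase rotations leaves a phase in the electron Yukawa coupling $\overline{L}\Phi e_R$. Up to an overall sign, this gives the interaction $g_{Jee}J\bar e\,i\gamma_5e$ with
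\begin{equation}\label{c}
g_{Jee}=\frac{c\,m_e}{f},\qquad c=\delta_\Phi+\delta_e-\delta_L .
\end{equation}
Here and below $L$ and $e$ denote the first-family doublet and singlet.

The neutrino mass term is proportional to $e^{\pm in_\nu\theta}$. We have $n_\nu=1$ in the type-I and type-II models, and $n_\nu=2$ in the 122 model. For $m_J<2m_e$ the decay widths are \cite{HP}\footnote{For the 122 model, $\Gamma_{\nu\nu}=m_J\sum m_i^2/(\pi v_1^2)$. This is twice the value quoted in Ref.~\cite{WH}.}
\begin{equation}\label{widths}
\Gamma_{\nu\nu}=\frac{n_\nu^2\,m_J}{16\pi f^2}\sum_im_i^2,\qquad
\Gamma_{\gamma\gamma}=\frac{\alpha^2c^2m_J^3}{64\pi^3f^2}\,h^2\!\left(\frac{m_J^2}{4m_e^2}\right)\simeq\frac{\alpha^2c^2m_J^7}{9216\,\pi^3m_e^4f^2},
\end{equation}
where $h(x)=x^{-1}\arcsin^2\!\sqrt{x}-1=x/3+8x^2/45+\dots$. The last form is a lower bound, accurate to $5\%$ for $m_J<200~\keV$. Muon and pion contributions to the amplitude are suppressed by $m_e^2/m_\mu^2$ and $12m_e^2/m_\pi^2$, and are neglected.

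\subsection{The Sum Rule}\label{sum}

With $x^\pm=(x^0\pm x^3)/\sqrt2$, the charge on the null plane $x^+=0$ is
\begin{equation}
Q=\int dx^-d^2x_\perp\,j^+(x).
\end{equation}
It annihilates the vacuum and conserves $\tilde p=(p^+,p_\perp)$, although it does not commute with the Hamiltonian \cite{LF}. We normalize states by $\langle p'|p\rangle=2p^+(2\pi)^3\delta^3(\tilde p'-\tilde p)$, so that
\begin{equation}
\langle n|Q|X\rangle=(2\pi)^3\delta^3(\tilde p_n-\tilde p)\,\langle n|j^+(0)|X\rangle .
\end{equation}
Eq.~\eqref{delta} then says that the mean of $Q$ in the state $X$ is $q_X+\delta_X$.

Next we compute the variance. Take $X$ massless, and let $n$ be a state of invariant mass squared $s_n>0$ with $\tilde p_n=\tilde p$. The momentum transfer $\ell=p_n-p$ has the single component $\ell^-=s_n/2p^+$. Hence $\ell^2=0$, and $\ell$ is the momentum of a physical Majoron, whose mass is negligible here. Since $\langle n|\partial_\mu j^\mu|X\rangle=i\ell^-\langle n|j^+|X\rangle$, we have
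\begin{equation}
\big|\langle n|j^+(0)|X\rangle\big|=\frac{2p^+f}{s_n}\,\big|\mathcal{M}(JX\to n)\big| .
\end{equation}
Inserting a complete set of states between two charges and dividing by the norm of $X$,
\begin{equation}
\langle Q^2\rangle-\langle Q\rangle^2=f^2\sum_n(2\pi)^3\delta^3(\tilde p_n-\tilde p)\,\frac{2p^+}{s_n^2}\,|\mathcal{M}|^2 .
\end{equation}
The total absorption cross section contains the same sum:
\begin{equation}
\sigma_X(s)=\frac1{2s}\sum_n(2\pi)^4\delta^4(p+\ell-p_n)|\mathcal{M}|^2
=\frac{\pi}{s}\sum_n(2\pi)^3\delta^3(\tilde p_n-\tilde p)\,2p^+\delta(s-s_n)\,|\mathcal{M}|^2 .
\end{equation}
Comparing the two expressions gives
\begin{equation}\label{var}
\langle Q^2\rangle-\langle Q\rangle^2=V_X\equiv\frac{f^2}{\pi}\int\frac{ds}{s}\,\sigma_X(s).
\end{equation}
We have left out single leptons of another family. They would add the squares of the flavor-changing couplings, which are of second order.

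Now we use charge quantization. All $n_a$ are integers, so $e^{2\pi iQ}$ is an exact symmetry even at fixed $\theta$. It acts on $X$ as $e^{2\pi iq_X}$. In the state $X$, the operator $Q-q_X$ therefore takes only integer values $m$, with some probabilities $P_m$. Thus
\begin{equation}
\delta_X=\sum_m mP_m,\qquad V_X=\sum_m m^2P_m-\delta_X^2 .
\end{equation}
Since $m^2\ge|m|$ for integers, we obtain
\begin{equation}\label{ineq}
V_X\ge|\delta_X|\,(1-|\delta_X|).
\end{equation}
Equality holds if only $m=0,1$, or only $m=0,-1$, occur. This property of integer variables is familiar in statistical mechanics \cite{Yamada}.

When $\delta_X$ arises at tree level or at one loop, the states $n$ contain one or two particles and $\mathcal{M}$ is a tree amplitude. Every Majoron vertex in Eq.~\eqref{Lgen} carries a dimensionful coupling, so $\sigma_X$ falls at least as fast as $\ln s/s$ and the integral converges. Amplitudes into one or two SM particles are themselves of order $\delta$, and enter $V_X$ only at order $\delta^2$. At leading order we arrive at
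\begin{equation}\label{SR}
\boxed{\;|\delta_X|\le\frac{f^2}{\pi}\int_{M^2}^\infty\frac{ds}{s}\,\sigma_X(s)\;}
\end{equation}

\subsection{Seesaw Examples}\label{ex}

{\textbf{1. The 122 Model:}} The vertex in Eq.~\eqref{soft} gives a single resonance $J\Phi\to\Phi_\nu$, with
\begin{equation}\label{res}
\sigma_\Phi=\frac{\pi\mu^4}{f^2s}\,\delta(s-M^2),\qquad V_\Phi=\frac{\mu^4}{M^4}=\epsilon^2 .
\end{equation}
The light doublet contains $\Phi_\nu$ with probability $\epsilon^2$, so $|c|=|\delta_\Phi|=\epsilon^2$ and the bound is saturated. This reproduces $|g_{Jee}|=2v_3^2m_e/(v_1v^2)$ of Ref.~\cite{WH}. Loops with $N_R$ change it by a relative amount of order $|y|^2/16\pi^2$.

{\textbf{2. Type-I Seesaw:}} Here the soft term is $\frac12Me^{i\theta}\overline{N_R^c}N_R$, and $y$ couples $N_R$ to the SM doublet. The reactions $J\Phi\to N\overline{L}$ and $JL\to N\Phi^*$ proceed by $N$ exchange. For one flavor, both have
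\begin{equation}
\sum|\mathcal{M}|^2=\frac{|y|^2M^2}{f^2}\,\frac{p_L\cdot\ell}{p_N\cdot\ell},
\end{equation}
where $p_L$ is the lepton momentum. With $z=2p_N\cdot\ell/s\in[M^2/s,1]$, we have $d\sigma/dz=\sum|\mathcal{M}|^2/16\pi s$. The last ratio equals $(1-z)/z$ for the first reaction and $1/z$ for the second. Integrating over $s>M^2/z$ first, and summing over flavors,
\begin{equation}
V_\Phi=\frac{{\rm Tr}\,yy^\dag}{16\pi^2}\int_0^1dz\,(1-z)=\frac{{\rm Tr}\,yy^\dag}{32\pi^2},\qquad
V_L=\frac{(yy^\dag)_{ee}}{16\pi^2}.
\end{equation}
The only change of charge is the flip of a virtual $N_R$ into its conjugate, which has $m=-1$. So $\delta_X=-V_X$, and Eq.~\eqref{c} gives
\begin{equation}
c=-\frac{{\rm Tr}\,yy^\dag-2(yy^\dag)_{ee}}{32\pi^2}.
\end{equation}
This is the known one-loop result \cite{Pilaftsis,GH}, including the relative sign of the two terms; see Eq.~(11) of Ref.~\cite{HP}. It is an independent check of the sum rule.

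{\textbf{3. Type-II Seesaw:}} The soft term is $\mu_\Delta e^{i\theta}\Phi^Ti\tau_2\Delta^\dag\Phi$, with a triplet of mass $M$. The contact amplitudes for $J\phi^0\to\Delta^0\phi^{0*}$ and $J\phi^0\to\Delta^+\phi^-$ have moduli $2\mu_\Delta/f$ and $\sqrt2\mu_\Delta/f$. Hence
\begin{equation}\label{tri}
\sigma_\Phi=\frac{3\mu_\Delta^2}{8\pi f^2s}\left(1-\frac{M^2}{s}\right),\qquad|\delta_\Phi|=V_\Phi=\frac{3\mu_\Delta^2}{16\pi^2M^2},
\end{equation}
where equality holds because the virtual state $\Delta\Phi^*$ has a definite charge. The tree-level coupling used in Ref.~\cite{Biggio} is $|c|=2v_\Delta^2/v^2$, with $v_\Delta=\mu_\Delta v^2/(\sqrt2M^2)$. It is one of the $v^2/M^2$ terms dropped in assumption (ii). Both contributions come from an admixture of $\Delta$ in the Higgs field, so they have the same sign:
\begin{equation}\label{cII}
|c|=\frac{2v_\Delta^2}{v^2}\left(1+\frac{3M^2}{16\pi^2v^2}\right).
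\end{equation}
The loop term is a $31\%$ correction at $M=1~\TeV$, and it dominates above $4\pi v/\sqrt3=1.8~\TeV$. This example also shows that $M\gg v$ must be read as $M\gg2~\TeV$ when the leading term is a loop and the correction is not.

\section{Constraints}\label{constraint}

\subsection{Relic Density}\label{relic}

We assume radiation domination, a reheating temperature well above the masses of the states that generate $c$, and no later entropy injection. These states are taken to be in equilibrium at temperatures near their masses. We use Maxwell-Boltzmann statistics and vacuum masses, and take $m_J\gg0.2~\keV$, so that an acceptable Majoron density is far below equilibrium.

The reactions $n\to JX$ produce Majorons. By unitarity and CPT, their rate per volume equals the equilibrium absorption rate \cite{GG},
\begin{equation}
\gamma_X=\frac{g_XT}{32\pi^4}\int ds\,s^{3/2}\sigma_X(s)\,K_1\!\left(\frac{\sqrt s}{T}\right).
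\end{equation}
The multiplicities, including antiparticles, are $g_\Phi=g_L=4$ and $g_e=2$. The product of the entropy density and the Hubble rate is $\mathcal{A}T^5$, where
\begin{equation}
\mathcal{A}=\frac{2\pi^2g_*}{45}\sqrt{\frac{4\pi^3g_*}{45}}\,\frac1{M_{\rm Pl}} .
\end{equation}
Each $X$ contributes $\int dT\,\gamma_X/(\mathcal{A}T^6)$ to the yield $Y_J$, the number of Majorons per unit entropy. Other reactions can only add to it. Using $\int_0^\infty x^3K_1(x)dx=3\pi/2$,
\begin{equation}\label{Y}
Y_J\ge\frac{3}{64\pi^3\mathcal{A}}\sum_Xg_X\int_{M^2}^\infty\frac{ds}{\sqrt s}\,\sigma_X(s).
\end{equation}
This is the integral of Eq.~\eqref{SR} with an extra factor $\sqrt s\ge M$. Therefore
\begin{equation}\label{main}
\boxed{\;Y_J\ge\frac{3M}{16\pi^2\mathcal{A}f^2}\left(|\delta_\Phi|+|\delta_L|+\tfrac12|\delta_e|\right)\ge\frac{3M\,|c|}{32\pi^2\mathcal{A}f^2}\;}
\end{equation}
The bound is linear in the small number $c$. Any yield computed from the effective coupling alone is of order $c^2$.

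It is convenient to define $\kappa$ by $Y_J=3\kappa|c|M/(16\pi^2\mathcal{A}f^2)$. Eq.~\eqref{main} states that $\kappa\ge1/2$, and that $\kappa\ge1$ if $\delta_e=0$. The observed density $\Omega h^2=0.12$ corresponds to $m_JY_J=4.37\times10^{-10}~\GeV$. For $g_*=110$, the fraction of DM made by freeze-in is
\begin{equation}\label{xi}
\xi=\frac{\kappa\,|c|\,m_JM}{Cf^2},\qquad C=1.58\times10^{-24}.
\end{equation}

Both bounds on $\kappa$ are attained. Consider a vector-like lepton $E$ that mixes through $\mu_Ee^{i\theta}\overline{E_L}e_R$. It gives a single resonance in $\sigma_e$, and so $\kappa=1/2$. In the 122 model the only leading process is $\Phi_\nu\to\Phi J$, and Eq.~\eqref{res} gives
\begin{equation}
\kappa_{122}=1 .
\end{equation}
The corresponding yield agrees with the decay contribution of Ref.~\cite{ST}, where scatterings are found to add about $10\%$. The Appendix finds corrections of $10$--$40\%$ from Bose statistics and thermal masses. We keep $\kappa$ explicit so that such effects can be included.

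For the type-II model with $M\gg2~\TeV$, three crossings of the contact amplitude contribute. By Eqs.~\eqref{tri} and \eqref{Y}, the reaction $\Delta\Phi^*\to J\Phi$ gives $8/3$. The reaction $\Phi\Phi\to J\Delta$ has the same phase-space weight and half the summed squared amplitude, and gives $4/3$. Each of the six triplet states also decays into a Majoron and two doublets, with width $\Gamma=\mu_\Delta^2M/(256\pi^3f^2)$. Each yields $3\Gamma/(4\pi\mathcal{A}M^2)$, and together they give $1/2$. Thus $\kappa_{\rm II}=9/2$. All three processes occur in the symmetric phase, so the high-temperature electroweak transition assumed in Ref.~\cite{Biggio} is not needed.

\subsection{Theoretical Constraints}

In the 122 model, the portal couplings shift the squared doublet masses by $\beta_{2,3}v_1^2/2$. For $\beta_3\sim1$ the doublet is very heavy, as in Ref.~\cite{WH}. We take instead
\begin{equation}
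|\beta_{2,3}|\lesssim\frac{M^2}{v_1^2},\qquad k=\frac{2\epsilon M^2}{v_1^2}.
\end{equation}
The $N_R$ do not couple to $\sigma$, so $\sigma$ decouples completely when these three couplings vanish. Their smallness is therefore stable under radiative corrections. This argument is due to Ref.~\cite{Volkas}. The same couplings are too small to affect the boundedness of the potential.

We take the radial mode to have a mass of order $v_1$. Its inverse decays then add a yield of relative size $M^3/(\epsilon^2v_1^3)$, which is below $10^{-11}$ in the region of interest. We also assume that lepton number is broken during inflation, and that the inflaton does not decay into $\sigma$. The remaining source is misalignment, which for an initial angle $\theta_0$ gives the DM fraction (see Eq.~(3.2) of Ref.~\cite{Biggio})
\begin{equation}\label{mis}
\xi_{\rm mis}\simeq\left(\frac{f\theta_0}{4.6\times10^{10}~\GeV}\right)^2\left(\frac{m_J}{30~\keV}\right)^{1/2}.
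\end{equation}

\subsection{Astrophysical Constraints}

If Majorons are all of the DM, cosmic microwave background and baryon acoustic oscillation data require $\Gamma_{\nu\nu}<1.29\times10^{-19}~{\rm s}^{-1}$ \cite{Alvi}. Oscillations give $\sum m_i^2\ge2.5\times10^{-3}~\eV^2$. For the 122 model, this means
\begin{equation}\label{fmin}
f\ge f_{\min}=2.65\times10^8~\GeV\left(\frac{m_J}{30~\keV}\right)^{1/2}.
\end{equation}
Freeze-in by two-body decays into light particles must satisfy the Lyman-$\alpha$ bound $m_J\gtrsim15~\keV$ \cite{Decant}. Line searches with INTEGRAL give an upper limit $\Gamma_X$ on $\Gamma_{\gamma\gamma}$ for masses above about $60~\keV$ \cite{INTEGRAL}. The limit varies with mass, and we use $\Gamma_X=10^{-28}~{\rm s}^{-1}$ as a representative value.

In any model of our class, $\xi\le1$ and $\kappa\ge1/2$ imply
\begin{equation}
|g_{Jee}|\le5.3\times10^{-15}\,|c|^{1/2}\left(\frac{30~\keV}{m_J}\right)^{1/2}\left(\frac{\TeV}{M}\right)^{1/2}.
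\end{equation}
The stellar cooling limit $|g_{Jee}|\lesssim1.4\times10^{-13}$ used in Ref.~\cite{WH} is then satisfied automatically in the mass range of interest.

\subsection{Lepton Flavor Violation}

For nearly degenerate $N_R$, define the total mixing $U^2=\sum_{\ell,i}|y_{\ell i}|^2v_3^2/(2m_N^2)$. In the $\mu\to e\gamma$ amplitude of Ref.~\cite{WH}, the loop function is at most $1/6$. Also, $|\sum_iy_{\mu i}y_{ei}^*|\le\frac12\sum|y_{\ell i}|^2$. Hence
\begin{equation}\label{LFV}
{\rm BR}(\mu\to e\gamma)\le\frac{3\alpha}{64\pi G_F^2}\left(\frac{U^2m_N^2}{6v_3^2M^2}\right)^2,
\end{equation}
to be compared with the MEG II limit $1.5\times10^{-13}$ \cite{MEG}.

\section{Phenomenology}\label{pheno}

\subsection{Ceiling on the X-Ray Line}

Eliminating $f$ between Eqs.~\eqref{widths} and \eqref{xi}, we find for $m_J\lesssim200~\keV$
\begin{equation}\label{line}
\Gamma_{\gamma\gamma}=\frac{\alpha^2C\,m_J^6}{9216\,\pi^3m_e^4M}\,\frac{\xi|c|}{\kappa}
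=4.8\times10^{-27}~{\rm s}^{-1}\;\frac{\xi|c|}{\kappa}\left(\frac{m_J}{30~\keV}\right)^6\frac{\TeV}{M}.
\end{equation}
Whatever else produces Majorons, the freeze-in part must obey $\xi\le1$. Under the assumptions of Secs.~\ref{class} and \ref{relic}, every model therefore satisfies
\begin{equation}\label{ceiling}
\boxed{\;\Gamma_{\gamma\gamma}\le9.6\times10^{-27}~{\rm s}^{-1}\;|c|\left(\frac{m_J}{30~\keV}\right)^6\frac{\TeV}{M}\;}
\end{equation}
At $m_J=7.1~\keV$, the right side is $1.7\times10^{-30}\,|c|\,(\TeV/M)~{\rm s}^{-1}$. The $3.5~\keV$ line would need $\Gamma_{\gamma\gamma}\sim10^{-28}~{\rm s}^{-1}$ \cite{WH}. Even $|c|=0.1$ and $M=500~\GeV$ fall short by a factor of 300, far more than the thermal corrections. An anomaly-free Majoron of this class can give such a line only if the thermal history is different, for example if the heavy states were never produced.

\subsection{Majoron Dark Matter}

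Once $\kappa$ is known, the relic density also gives a lower bound. The product of the two widths in Eq.~\eqref{widths} depends on $c$ and $f$ only through $c/f^2$, which is fixed by Eq.~\eqref{xi}. Thus
\begin{equation}\label{product}
\Gamma_{\gamma\gamma}\Gamma_{\nu\nu}=\left(\frac{n_\nu\xi}{2\kappa}\right)^2\frac{\alpha^2C^2\,m_J^6\sum_im_i^2}{36864\,\pi^4m_e^4M^2}.
\end{equation}
The first factor is 1 for freeze-in DM in the 122 model, and $1/81$ in the heavy type-II model. No vacuum expectation value or new coupling remains. The two decay modes cannot both be slow.

From now on we specialize to the 122 model. The lifetime limit turns Eq.~\eqref{product} into a floor,
\begin{equation}\label{floor}
\boxed{\;\Gamma_{\gamma\gamma}\ge1.8\times10^{-32}~{\rm s}^{-1}\,\frac{\xi^2}{\kappa^2}\left(\frac{m_J}{30~\keV}\right)^6\left(\frac{\TeV}{M}\right)^2\;}
\end{equation}
Combining it with the line and Lyman-$\alpha$ limits, for $\xi=1$ we obtain
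\begin{equation}\label{window}
15~\keV\lesssim m_J\lesssim130~\keV\left(\frac{\kappa M}{\TeV}\right)^{1/3}\left(\frac{\Gamma_X}{10^{-28}~{\rm s}^{-1}}\right)^{1/6}.
\end{equation}
The upper end depends only weakly on $\kappa$ and $\Gamma_X$. In the same way, Eqs.~\eqref{xi} and \eqref{fmin} give a bound that is independent of $m_J$:
\begin{equation}\label{v3}
\epsilon^2\ge3.7\times10^{-6}\,\frac{\xi}{\kappa}\,\frac{\TeV}{M},\qquad\text{or}\qquad v_3\ge0.47~\GeV\left(\frac{\xi}{\kappa}\,\frac{\TeV}{M}\right)^{1/2}.
\end{equation}

The floor survives a large contribution from misalignment. The rate $\Gamma_{\gamma\gamma}$ equals the $\xi=1$ floor multiplied by $\xi^2f^2/f_{\min}^2$. Suppose that $\xi_{\rm mis}=1-\xi$, with $|\theta_0|\le2$ and $m_J\le130~\keV$. Then Eqs.~\eqref{mis} and \eqref{fmin} give $f^2/f_{\min}^2\gtrsim\max[1,\,800(1-\xi)]$. So the $\xi=1$ floor holds to within a percent for all $\xi\gtrsim0.04$.

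Above the electron threshold, $\Gamma_{ee}=g_{Jee}^2m_J\beta_e/8\pi$ with $\beta_e=(1-4m_e^2/m_J^2)^{1/2}$. The same steps give
\begin{equation}
\Gamma_{ee}\Gamma_{\nu\nu}=\frac{\xi^2}{\kappa^2}\,\frac{C^2m_e^2\beta_e\sum_im_i^2}{32\pi^2M^2},\qquad
\Gamma_{ee}\ge9\times10^{-17}~{\rm s}^{-1}\,\frac{\xi^2}{\kappa^2}\,\beta_e\left(\frac{\TeV}{M}\right)^2 .
\end{equation}
For a TeV doublet, freeze-in therefore leaves no second window at MeV masses. The rate $\Gamma_{ee}\simeq1.3\times10^{-26}~{\rm s}^{-1}$ at $m_J=2~\MeV$, used in Ref.~\cite{WH} for the $511~\keV$ line, requires either $M\gtrsim8\times10^7~\GeV$ or another production mechanism.

\subsection{Collider Signatures}

The doublet is produced by Drell-Yan processes at a rate that does not depend on $v_1$. For $m_N<M$, the tri-lepton signature comes from
\begin{equation}
pp\to H^\pm H/A\to\ell^\pm N\,\nu N\to3\ell^\pm4j+\cancel{E}_T .
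\end{equation}
Eq.~\eqref{v3} requires a much larger $v_3$ than was used in Refs.~\cite{WH,Guo}, so decays into top quarks must be included. With $r_i=m_i^2/M^2$,
\begin{equation}
\Gamma(H^+\to\ell^+N)=\frac{U^2m_N^2M}{8\pi v_3^2}(1-r_N)^2,\qquad
\Gamma(H^+\to t\bar b)=\frac{3\epsilon^2m_t^2M}{8\pi v^2}(1-r_t)^2 .
\end{equation}
We use the running mass $m_t\simeq150~\GeV$ in the coupling. Bosonic modes are suppressed by $v^2/M^2$. The ratio of the two widths is
\begin{equation}\label{eta}
\eta=\frac{U^2m_N^2}{3\epsilon^4m_t^2}\,\frac{(1-r_N)^2}{(1-r_t)^2}.
\end{equation}
The neutral scalars have the same leptonic width and a smaller width into $t\bar t$. So every scalar decays into $N$ with a branching ratio of about $\eta/(1+\eta)$ or more.

Eq.~\eqref{eta} expresses $|c|=\epsilon^2$ through collider quantities. Substituting it into Eq.~\eqref{line} gives
\begin{equation}\label{LHC}
\Gamma_{\gamma\gamma}=4.8\times10^{-27}~{\rm s}^{-1}\,\frac{\xi}{\kappa}\left(\frac{m_J}{30~\keV}\right)^6\frac{\TeV}{M}\;\frac{U\,m_N(1-r_N)}{\sqrt{3\eta}\;m_t(1-r_t)} .
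\end{equation}
The energy of the line determines $m_J$. For freeze-in DM, its strength is then fixed by two masses, one ratio of branching fractions and the mixing $U$. The mixing can be read from the decay length if $N$ is light enough to give displaced vertices.

Conversely, freeze-in DM constrains the heavy neutrinos. Setting $\xi=\kappa=1$ and dropping the phase-space factors, Eqs.~\eqref{v3} and \eqref{eta} require
\begin{equation}
U^2\gtrsim2.3\times10^{-11}\,\eta\left(\frac{200~\GeV}{m_N}\right)^2\left(\frac{\TeV}{M}\right)^2 .
\end{equation}
For two heavy neutrinos and normal ordering, the Casas-Ibarra parametrization \cite{CI} with angle $\omega$ gives $U^2=(m_2+m_3)\cosh(2\,{\rm Im}\,\omega)/m_N$. Real $\omega$, as taken in Refs.~\cite{WH,Guo}, allows only $\eta\lesssim0.013$ at $m_N=200~\GeV$ and $M=1~\TeV$. A full-strength tri-lepton signal together with freeze-in DM needs complex $\omega$. The heavy neutrinos then form a pseudo-Dirac pair, whose approximate symmetry protects the light masses \cite{KS}.

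\begin{table}[!htbp]
\begin{tabular}{c c c c c}
\hline\hline
\quad$M$\quad&\quad$m_N$\quad&\quad$m_J$\quad&\quad$v_3$\quad&\quad$U^2$\quad\\
$700~\GeV$&$300~\GeV$&$50~\keV$&$0.7~\GeV$&$10^{-9}$\\
\hline
$v_1$&$\Gamma_{\nu\nu}$&$\Gamma_{\gamma\gamma}$&${\rm BR}(H^+\to\ell^+N)$&${\rm BR}(\mu\to e\gamma)$\\
~$8.5\times10^8~\GeV$~&~$9\times10^{-20}~{\rm s}^{-1}$~&~$1.2\times10^{-30}~{\rm s}^{-1}$~&$0.94$&~$<4\times10^{-15}$~\\
\hline\hline
\end{tabular}
\caption{A benchmark point of the 122 model with $\xi=\kappa=1$. The inputs are in the upper half and the derived quantities in the lower half.}
\label{BP}
\end{table}

An explicit point is given in Table~\ref{BP}. It has ${\rm Im}\,\omega\simeq4.6$, $\sum|y_{\ell i}|^2=3.7\times10^{-4}$ and $k=3.9\times10^{-15}$, and it passes the constraints of Sec.~\ref{constraint}. The heavy neutrino widths are below $20~\eV$. We split their masses by $1~\MeV$, so that they decay incoherently into both lepton charges. The total rate for producing two heavy neutrinos is then about $90\%$ of its value at small $v_3$. We have not recast the existing multi-lepton searches. Invisible Higgs decays are negligible at such large $v_1$.

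\section{Conclusion}\label{ccl}

We have derived a sum rule, Eq.~\eqref{SR}, that bounds the induced couplings of a Majoron by its absorption cross sections. It reproduces the known couplings of the 122 and type-I models. In the type-II model it gives a one-loop term that dominates for heavy triplets.

The same cross sections produce Majorons in the early universe. This leads to the optimal bound on the abundance in Eq.~\eqref{main}, and to the ceiling on the X-ray line in Eq.~\eqref{ceiling}. These are leading-order results with classical statistics. They assume no electromagnetic anomaly, and heavy states that lie well above the weak scale and were once thermal.

In the 122 model the bound becomes an equality. For freeze-in DM, the product of the photon and neutrino widths is fixed by masses alone, the line has the floor in Eq.~\eqref{floor}, and the Majoron mass is confined to the window in Eq.~\eqref{window}. The $3.5~\keV$ and $511~\keV$ interpretations do not survive for a thermal TeV doublet with freeze-in DM. What remains is a single region with the full DM abundance, a hard X-ray line and the same sign tri-lepton signature, linked by Eq.~\eqref{LHC}.

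\section*{Appendix}

Here we estimate the corrections to $\kappa_{122}$. We give $\Phi$ and $\Phi_\nu$ the squared masses $aT^2$ and $M^2+aT^2$, and keep Bose statistics. Summed over the four decaying states, $|\mathcal{M}|^2=4\mu^4/f^2$. The Majoron distribution $F$ at comoving momentum $q=p/T$ obeys
\begin{equation}
\frac{dF}{dt}=\frac{|\mathcal{M}|^2}{16\pi p^2}\int_{E_0}^\infty dE\;n_B(E+p)\,[1+n_B(E)],\qquad
\frac{E_0}{T}=\frac{x^2}{4q}+\frac{aq}{x^2},
\end{equation}
with $x=M/T$. The integrand equals $n_B(p)[n_B(E)-n_B(E+p)]$. Expanding in exponentials, the integral is $T\sum_{n\ge j\ge1}n^{-1}e^{-nE_0/T-jq}$. We then use $dt=x\,dx/H_M$, where $H_M$ is the Hubble rate at $T=M$, and
\begin{equation}
\int_0^\infty dx\,x^2e^{-bx^2-b'/x^2}=\frac{\sqrt\pi}{4b^{3/2}}\left(1+2\sqrt{bb'}\right)e^{-2\sqrt{bb'}} .
\end{equation}
The result is
\begin{equation}
F(q)=\frac{|\mathcal{M}|^2}{8\sqrt{\pi q}\,MH_M}\sum_{n\ge j\ge1}\frac{(1+n\sqrt a)\,e^{-n\sqrt a}}{n^{5/2}}\,e^{-jq}.
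\end{equation}
The term $n=j=1$ at $a=0$ is the classical result. Integrating over $q^2dq$ gives
\begin{equation}
\kappa_{122}=\sum_{n\ge j\ge1}\frac{(1+n\sqrt a)\,e^{-n\sqrt a}}{(nj)^{5/2}} .
\end{equation}
This decreases with $a$ from $[\zeta(5/2)^2+\zeta(5)]/2=1.42$ at $a=0$. It equals $1.08$ at $a=0.35$, which is close to the SM Higgs value. The estimate is not a complete next-to-leading-order calculation. It omits scatterings, the difference between the two thermal masses, and terms of order $m_h^2/M^2$.

\begin{thebibliography}{99}
\bibitem{CMP} Y.~Chikashige, R.~N.~Mohapatra and R.~D.~Peccei, Phys.\ Lett.\ B {\bf 98}, 265 (1981); J.~Schechter and J.~W.~F.~Valle, Phys.\ Rev.\ D {\bf 25}, 774 (1982).
\bibitem{BV} V.~Berezinsky and J.~W.~F.~Valle, Phys.\ Lett.\ B {\bf 318}, 360 (1993).
\bibitem{Bazzocchi} F.~Bazzocchi, M.~Lattanzi, S.~Riemer-S{\o}rensen and J.~W.~F.~Valle, arXiv:0805.2372.
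\bibitem{NTY} K.~Nakayama, F.~Takahashi and T.~T.~Yanagida, arXiv:1403.7390.
\bibitem{HP} J.~Heeck and H.~H.~Patel, arXiv:1909.02029.
\bibitem{WH} W.~Wang and Z.-L.~Han, arXiv:1605.00239.
\bibitem{Ma} E.~Ma, Phys.\ Rev.\ Lett.\ {\bf 86}, 2502 (2001).
\bibitem{Guo} C.~Guo, S.-Y.~Guo, Z.-L.~Han, B.~Li and Y.~Liao, arXiv:1701.02463.
\bibitem{Dessert} C.~Dessert, N.~L.~Rodd and B.~R.~Safdi, Science {\bf 367}, 1465 (2020).
\bibitem{XRISM} W.~Yin, Y.~Fujita, Y.~Ezoe and Y.~Ishisaki, arXiv:2612.00367.
\bibitem{Hall} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, arXiv:0911.1120.
\bibitem{FHM} M.~Frigerio, T.~Hambye and E.~Masso, arXiv:1107.4564.
\bibitem{Akita} K.~Akita, K.~Hamaguchi, H.~Kitagawa and T.~Yokoyama, arXiv:2605.12946.
\bibitem{Biggio} C.~Biggio, L.~Calibbi, T.~Ota and S.~Zanchini, arXiv:2304.12527.
\bibitem{ST} K.~Sakurai and F.~Takahashi, arXiv:2411.06457.
\bibitem{Pilaftsis} A.~Pilaftsis, Phys.\ Rev.\ D {\bf 49}, 2398 (1994).
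\bibitem{GH} C.~Garcia-Cely and J.~Heeck, arXiv:1701.07209.
\bibitem{HV} A.~Herrero-Brocal and A.~Vicente, arXiv:2311.10145.
\bibitem{Langhoff} K.~Langhoff, N.~J.~Outmezguine and N.~L.~Rodd, arXiv:2209.06216.
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ {\bf 177}, 2604 (1969).
\bibitem{LF} K.~Yamawaki, arXiv:hep-th/9802037; S.~R.~Beane, arXiv:1302.1600.
\bibitem{AW} S.~L.~Adler, Phys.\ Rev.\ Lett.\ {\bf 14}, 1051 (1965); W.~I.~Weisberger, Phys.\ Rev.\ Lett.\ {\bf 14}, 1047 (1965).
\bibitem{Yamada} M.~Yamada, Prog.\ Theor.\ Phys.\ {\bf 25}, 579 (1961).
\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl.\ Phys.\ B {\bf 360}, 145 (1991).
\bibitem{Volkas} R.~Foot, A.~Kobakhidze, K.~L.~McDonald and R.~R.~Volkas, arXiv:1310.0223; J.~D.~Clarke and R.~R.~Volkas, arXiv:1509.07243.
\bibitem{Alvi} S.~Alvi, T.~Brinckmann, M.~Gerbino, M.~Lattanzi and L.~Pagano, arXiv:2205.05636.
\bibitem{Decant} Q.~Decant, J.~Heisig, D.~C.~Hooper and L.~Lopez-Honorez, arXiv:2111.09321.
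\bibitem{INTEGRAL} R.~Laha, J.~B.~Mu\~noz and T.~R.~Slatyer, arXiv:2004.00627; F.~Calore, A.~Dekker, P.~D.~Serpico and T.~Siegert, arXiv:2209.06299.
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B {\bf 618}, 171 (2001).
\bibitem{KS} J.~Kersten and A.~Yu.~Smirnov, arXiv:0705.3221.
\end{thebibliography}

\end{document}
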